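\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Qm}{\mathbb{Q}}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mg}[1]{\langle #1\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\title{\LARGE\bf Exact Exchangeable Equilibria of \\ Symmetric Bimatrix Games in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stein, Ozdaglar, and Parrilo used Nash's Theorem to show that a symmetric bimatrix game with rational payoffs has a rational exchangeable equilibrium. We show that one can be computed exactly, in deterministic polynomial time, along with its expression as a mixture of i.i.d.\ distributions. No nondegeneracy assumption is needed. This answers a question of the same authors and gives an existence proof free of fixed point theorems.
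\end{abstract}

\section{Introduction}

This paper settles the complexity of finding an exact exchangeable equilibrium of a symmetric bimatrix game. Such an equilibrium is a correlated equilibrium under which the two players' actions are i.i.d.\ given a hidden variable \cite{sop:xe1}. We prove the following.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm which, given $A\in\Qm^{m\times m}$, returns rational mixed strategies $x^1,\ldots,x^r$ and rational probabilities $\mu_1,\ldots,\mu_r$, with $r\leq m(m+1)/2$, such that $\sum_l\mu_l\,x^l(x^l)^T$ is an exchangeable equilibrium of the game $(A,A^T)$.
\end{theorem}

\subsection{Motivation}

Exchangeable equilibria sit between the symmetric correlated equilibria, which can be found by linear programming, and the symmetric Nash equilibria, which are PPAD-hard to find \cite{cdt}. Theorem~3.4 of \cite{sop:xe1} says that a rational exchangeable equilibrium exists. Its proof exhibits a Nash equilibrium, so it gives no efficient algorithm, and its authors ask whether duality methods could prove it instead. In \cite{spo:eah} they compute approximate exchangeable equilibria in polynomial time and pose the exact problem for two players as open.

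The obstacle to rounding an approximate solution is that the set of exchangeable equilibria need not be a polyhedron and may have no interior. Membership is defined by complete positivity, so we cannot even expect to optimize over this set. Theorem~\ref{thm:main} shows that one of its points can nevertheless be found exactly. It also applies to the many player interpretation in \cite{sop:xe1}: the output is an exact correlated equilibrium of the $N$-player game of pairwise interactions for every $N$ at once.

\subsection{Preview}

Existence proofs by duality put weights $y_{ij}\geq0$ on the incentive constraints. They then look for a \emph{good reply}, a mixed strategy $x$ such that $xx^T$ satisfies the weighted sum of the constraints. A stationary distribution of the Markov chain with rates $y_{ij}$ always works, but it takes more bits to write down than $y$ does. To run the ellipsoid method exactly, we need good replies whose size is bounded independently of $y$.

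Take the game of Chicken, with $A=\left[\begin{smallmatrix}4&1\\5&0\end{smallmatrix}\right]$. Here $x$ is a good reply when
\[
(y_{12}x_1-y_{21}x_2)(x_1-x_2)\leq0 .
\]
The good replies form the segment from the stationary distribution to the Nash equilibrium $(1/2,1/2)$. If $y=(1,1+\epsilon)$ with $\epsilon$ tiny, the only good reply of bounded size is the Nash equilibrium. We can find it by replacing $\epsilon$ with an infinitesimal and taking the limit of the stationary distribution.

In general we replace $y$ by a \emph{shadow}, built from integer vectors of bounded size and powers of an infinite parameter. We then try polynomially many explicit mixed strategies of bounded size. If none is a good reply, we prove that the limiting Markov chain of the shadow reduces the game \emph{exactly} to a smaller one, and we repeat. Since the same shadow is used in every round, the numbers do not grow.

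\subsection{Previous work}

Good replies given by stationary distributions come from the existence proofs of Hart and Schmeidler \cite{hs} and Nau and McCardle \cite{nm}; the name is from \cite{spo:nash}. Papadimitriou and Roughgarden combined them with the ellipsoid method \cite{pr}. Stein, Parrilo, and Ozdaglar identified the difficulty with bit sizes, and obtained $\epsilon$-exchangeable equilibria in time polynomial in the input and $\log(1/\epsilon)$ \cite{spo:eah}. Zhang et al.\ proved the same type of bound for expected variational inequalities with linear deviations \cite{evi}. Exchangeable equilibria are the solutions of such a problem on the simplex. To our knowledge these approximation results are the best previously available.

Jiang and Leyton-Brown computed exact correlated equilibria of succinct games by finding good replies of bounded size \cite{jlb}, and Farina and Pipis extended this approach to polyhedral games \cite{fp}. Our outer algorithm is theirs. Their replies are pure strategy profiles, obtained by using the fact that the incentive constraints are linear in each player's strategy separately. That step breaks symmetry and is unavailable here. In Chicken with both weights positive, no pure strategy is a good reply.

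Our reductions are a symmetric form of Myerson's dual reduction \cite{my}; see also Viossat \cite{vi}. The decomposition behind the shadow is due to Frank and Tardos \cite{ft}. Lemma~\ref{lem:pieces} is a quantitative version of the classical fact that a matrix with positive semidefinite symmetric part has equal left and right kernels. What is new is the passage from finitely many tests on $y$ to an exact reduction of bounded size.

\subsection{Outline}

Section~\ref{sec:background} fixes notation and recalls the tools we use. Section~\ref{sec:red} introduces reductions and Section~\ref{sec:shadow} introduces shadows. The main argument is in Section~\ref{sec:round}. We assemble the algorithm in Section~\ref{sec:alg} and discuss its limits in Section~\ref{sec:concl}.

\section{Background and notation}\label{sec:background}

Scaling $A$ does not change the equilibria, so we take it to be an integer matrix, of encoding length $n\geq m\geq 2$. A rational number is \textbf{small} if its numerator and denominator are at most $2^{\poly(n)}$ in absolute value. For reals we write $\alpha\lesssim\beta$ if $\alpha\leq2^{\poly(n)}\beta$. The polynomials hidden in these two conventions depend on nothing else. In particular they do not depend on the weights $y$ or on the parameter $g$ of Section~\ref{sec:round}.

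Inequalities between matrices are entrywise. We write $\one$ for the all-ones vector and $\one_a$ for the $a^{\text{th}}$ unit vector.

\subsection{Games and equilibria}

A \textbf{deviation} is a pair $e=(i,j)$ of distinct pure strategies. Its gain against $x\in\Rm^m$ is $\delta_e(x):=(Ax)_j-(Ax)_i$. A mixture $\sum_l\mu_l\,x^l(x^l)^T$ of i.i.d.\ distributions is an \textbf{exchangeable equilibrium} if
\begin{equation}\label{eq:xe}
\sum_l\mu_l\,x^l_i\,\delta_e(x^l)\leq0\qquad\text{for all }e=(i,j).
\end{equation}

A \textbf{generator} is a square matrix with nonnegative off-diagonal entries and zero row sums. Given weights $y=(y_e)\geq0$, let $G$ be the generator with off-diagonal entries $y_{ij}$, and put
\begin{gather*}
Q(x):=\sum_{e=(i,j)}y_e\,x_i\,\delta_e(x)=x^TGAx,\qquad S(x,z):=x^TGAz+z^TGAx,\\
E(x):=\sum_{e=(i,j)}y_e\,|x_i|\,|\delta_e(x)|.
\end{gather*}
Thus $Q(x+z)=Q(x)+S(x,z)+Q(z)$ and $|Q(x)|\leq E(x)$.

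\begin{definition}
A \textbf{good reply} to $y$ is a nonzero vector $x\geq0$ with $Q(x)\leq0$.
\end{definition}

\subsection{Rational functions}

We order the field $\Qm(t)$ by the sign at large real $t$. The \textbf{magnitude} of $f\in\Qm(t)$ is $\mg f:=2^{\deg f}$, with $\mg0:=0$. The magnitude of a vector or matrix is the largest magnitude of an entry. We have $\mg{ff'}=\mg f\mg{f'}$ and $\mg{f+f'}\leq\max(\mg f,\mg{f'})$, and $0\leq f\leq f'$ implies $\mg f\leq\mg{f'}$. Nonzero constants have magnitude one. Limits are taken as $t\to\infty$.

Gaussian elimination over $\Qm(t)$ takes polynomial time in the degrees and sizes of the entries, since its intermediate results are ratios of minors.

\subsection{Markov chains}

For a $k\times k$ generator $H$ and $\lambda>0$, over $\Qm$ or $\Qm(t)$, the \textbf{resolvent} is $R(\lambda):=\lambda(\lambda I-H)^{-1}$. It satisfies
\begin{equation}\label{eq:res}
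R(\lambda)H=HR(\lambda)=\lambda(R(\lambda)-I),\qquad
R(\lambda)R(\mu)=\frac{\lambda R(\mu)-\mu R(\lambda)}{\lambda-\mu}.
\end{equation}
The matrix-forest theorem (see \cite{ca}) states that
\begin{equation}\label{eq:forest}
R(\lambda)=\frac{\sum_{j=1}^k\lambda^jF_j}{\sum_{j=1}^k\lambda^jc_j}.
\end{equation}
Here $c_j$ is the total weight of the spanning forests with $j$ trees, each directed towards its root. The weight of a forest is the product of the entries of $H$ on its arcs. The entry $(F_j)_{ab}$ is the part of $c_j$ coming from forests in which $a$ has root $b$. So $R(\lambda)$ is stochastic. There are at most $k^k$ forests in all.

\subsection{Elementary vectors}

We call the linear forms $x\mapsto x_i$ and $x\mapsto\delta_e(x)$ the \textbf{basic forms}. An integer vector $p$ with coprime entries is \textbf{elementary} if the basic forms vanishing at $p$ cut out a line. Its entries are small by Cramer's rule. The next result is standard \cite{ro}; we include the proof for the sake of the running time.

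\begin{lemma}\label{lem:conf}
Any $x\in\Qm(t)^m$ can be written in polynomial time as a sum of at most $m$ terms $cp$, with $c>0$ and $p$ elementary, such that for each basic form $\phi$ the value $\phi(p)$ is zero or has the sign of $\phi(x)$. In particular $|\phi(cp)|\leq|\phi(x)|$.
\end{lemma}

\begin{proof}
For $x\neq0$ consider the subspace cut out by the basic forms vanishing at $x$. If it is not a line, choose a small integer vector in it which is not proportional to $x$. Move $x$ along this vector or its negative until one more basic form vanishes. After fewer than $m$ such moves we reach a positive multiple of an elementary $p$ with the required signs.

Subtract from the original $x$ the largest multiple of $p$ which reverses no sign. This lowers the dimension of the subspace, and we repeat. There are $O(m^2)$ operations, each of which applies a small rational matrix to the current vector.
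\end{proof}

We call this a \textbf{conformal decomposition} of $x$.

\section{Reductions}\label{sec:red}

\begin{definition}
A \textbf{reduction} is a stochastic matrix $\Pi$ with $\Pi^2=\Pi$ and $\Pi A\Pi^T\geq A\Pi^T$.
\end{definition}

The identity is a reduction. An idempotent stochastic matrix of rank $k$ has $k$ recurrent classes $T_1,\ldots,T_k$, whose union we denote by $T$. It factors as $\Pi=UV$ with $VU=I$. Row $a$ of $V$ is the stationary distribution on $T_a$, which is a row of $\Pi$ and is positive on $T_a$. The matrix $U$ is stochastic, with entries $U_{ja}=\sum_{i\in T_a}\Pi_{ji}$, so $U_{ia}=1$ for $i\in T_a$. Put
\[
A':=VAV^T,\qquad L:=UA'-AV^T .
\]
Since $\Pi A\Pi^T-A\Pi^T=LU^T$, the matrix $\Pi$ is a reduction exactly when $L\geq0$. In words, as long as the opponent uses only the rows of $V$, strategy $j$ is no better than the mixture of those rows given by row $j$ of $U$.

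\begin{example}
The reductions of rank one correspond to the symmetric Nash equilibria. Consider
\[
A=\begin{bmatrix}0&0&-1&1\\0&0&1&-1\\1&-1&0&0\\-1&1&0&0\end{bmatrix}.
\]
Strategies $1$ and $2$ tie against $(q,1-q,0,0)$ for every $q$, but only $q=1/2$ gives a reduction. So in a degenerate game the weights within a class are not determined by indifference within the class.
\end{example}

Let $\Pi$ be a reduction. From $L\geq0$ and $VL=0$ we see that the rows of $L$ indexed by $T$ vanish. Hence for $e=(i,j)$ with $i\in T_a$, and for $u=A'c$,
\begin{equation}\label{eq:gain}
\delta_e(V^Tc)=\sum_{b}U_{jb}(u_b-u_a)-(Lc)_j .
\end{equation}
Define $G':=VGU$ and $C:=VGL$. Then
\begin{equation}\label{eq:reduced}
G'_{ab}=\sum_{i\in T_a}\sum_{j\neq i}V_{ai}\,y_{ij}\,U_{jb}\quad(a\neq b),\qquad
C_{ab}=\sum_{i\in T_a}\sum_{j\neq i}V_{ai}\,y_{ij}\,L_{jb}.
\end{equation}
So $G'$ is a generator, $C\geq0$, and
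\begin{equation}\label{eq:form}
VGAV^T=G'A'-C .
\end{equation}
In particular, if $G'=0$ then every row of $V$ is a good reply. This is always the case when $k=1$.

\begin{lemma}\label{lem:compose}
If $P$ is a reduction of the game $A'$, then $UPV$ is a reduction of $A$ with the same rank as $P$.
\end{lemma}

\begin{proof}
The matrix $\Pi_+=UPV$ is stochastic and idempotent, and $V\Pi_+U=P$. Moreover
\[
A\Pi_+^T=AV^TP^TU^T\leq UA'P^TU^T\leq UPA'P^TU^T=\Pi_+A\Pi_+^T.\qedhere
\]
\end{proof}

\section{Shadows}\label{sec:shadow}

\begin{definition}
An element $f\in\Qm(t)$ \textbf{shadows} $\alpha\in\Qm$ if the two have the same sign and $\mg f\lesssim|\alpha|\lesssim\mg f$.
\end{definition}

A small rational shadows itself, and $t^h$ shadows $2^h$ for every integer $h$. Shadowing is preserved by products and quotients of polynomially many terms. It is also preserved by sums and maxima of at most $2^{\poly(n)}$ nonnegative terms. It is not preserved by general sums, which is why we need the following construction.

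For elementary $p$ and $p'$, the quantities $S(p,p')$ and $E(p)$ are linear forms in $y$ with small integer coefficients. Fix a small integer $N\geq1$ which bounds the $\ell_1$ norms of all these coefficient vectors.

\begin{lemma}\label{lem:shadow}
Given a rational $y\geq0$, one can compute in polynomial time a vector $\hat y=\sum_jt^{n_j}v_j$, with at most $m^2$ terms and small integer vectors $v_j$, such that $r\cdot\hat y$ shadows $r\cdot y$ for every integer vector $r$ with $\|r\|_1\leq N$.
\end{lemma}

\begin{proof}
We follow Frank and Tardos \cite{ft}. Given $u\in\Qm^d$ and a rational $\epsilon\in(0,1)$, the algorithm of \cite{lll} finds in polynomial time an integer $1\leq q\leq2^{d(d+1)/4}\epsilon^{-d}$ and an integer vector $v$ with $\|qu-v\|_\infty\leq\epsilon$.

Let $y^1=y$. While $y^j\neq0$, apply this to $u=y^j/\|y^j\|_\infty$ and $\epsilon=1/(2N)$ to get $q_j$ and $v_j$. Set
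\[
\theta_j=\|y^j\|_\infty/q_j,\qquad n_j=\lfloor\log_2\theta_j\rfloor,\qquad y^{j+1}=y^j-\theta_jv_j .
\]
Then $\|v_j\|_\infty\leq q_j$ is small and $\|y^{j+1}\|_\infty\leq\theta_j/(2N)$, so the $n_j$ strictly decrease. Every coordinate in which $u$ is $0$ or $\pm1$ vanishes in $y^{j+1}$, so there are at most $m^2$ rounds. Each round multiplies the common denominator by at most $q_j$.

If $r\cdot v_j=0$ for all $j$, then $r\cdot y$ and $r\cdot\hat y$ are both zero. Otherwise take the first $j$ with $r\cdot v_j\neq0$. The leading term of $r\cdot\hat y$ is $(r\cdot v_j)t^{n_j}$, while $r\cdot y$ is within $\theta_j/2$ of $(r\cdot v_j)\theta_j$.
\end{proof}

From now on $y$ and $\hat y$ are fixed, and a hat marks a quantity computed from $\hat y$ in place of $y$. Each $\hat y_e$ shadows $y_e$, so $\hat y\geq0$ and $\hat G$ is a generator. For elementary $p$ and $p'$, the elements $\hat S(p,p')$ and $\hat E(p)$ shadow $S(p,p')$ and $E(p)$.

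All our reductions will be iterated limits of resolvents of $\hat G$. The next lemma bounds their size regardless of the exponents involved.

\begin{lemma}\label{lem:size}
Let $\Pi_0=I$, and for $1\leq j\leq r\leq m$ suppose that
\[
\Pi_j=\lim\,(I-\Pi_{j-1}H_j)^{-1}\Pi_{j-1},
\]
where $H_j$ is $\hat G$ times an integer power of $t$. Then the entries of $\Pi_r$ have a small common denominator.
\end{lemma}

\begin{proof}
We show by induction that there are positive integers $N_i$ for which $J_j:=\sum_{i\leq j}H_i(t^{N_i})$ satisfies $\lim(I-J_j)^{-1}=\Pi_j$. Start with $J_0=0$. Given $J_{j-1}$ and an integer $\ell\geq1$, we have
\[
X:=(I-J_{j-1}(t^\ell))^{-1}=\Pi_{j-1}+O(t^{-\ell}).
\]
Put $J_j=J_{j-1}(t^\ell)+H_j$, so that $(I-J_j)^{-1}=(I-XH_j)^{-1}X$. The matrices $H_j$ and $(I-\Pi_{j-1}H_j)^{-1}$ grow at most polynomially in $t$. So for large $\ell$ the limit of $(I-J_j)^{-1}$ is $\Pi_j$.

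Each entry of $I-J_r$ is a Laurent polynomial with integer coefficients whose absolute values have a small sum. The same is then true of the determinant. By Cramer's rule, each entry of $\Pi_r$ is an integer divided by the leading coefficient of this determinant.
\end{proof}

\section{From one reduction to the next}\label{sec:round}

Throughout this section $\Pi=UV$ is a reduction of rank $k$ with a small common denominator, as in Lemma~\ref{lem:size}. The entries of $U$, $V$, $A'$, and $L$ are then small.

\begin{proposition}\label{prop:round}
In time polynomial in $n$ and the size of $y$, one can find either
\begin{enumerate}
\item[(i)] a good reply whose encoding length is bounded by a polynomial in $n$ alone, or
\item[(ii)] a reduction of rank less than $k$ of the form $\lim(I-t^{-h}\Pi\hat G)^{-1}\Pi$, with $h$ an integer.
\end{enumerate}
\end{proposition}

If $G'=0$ we return a row of $V$, so assume $G'\neq0$. The construction uses an integer $g=\poly(n)$, and we put $K:=3mg$. We choose $g$ last, large compared with all the polynomials hidden in the estimates below.

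\subsection{The candidate reduction}

Let $\tau$ be the largest entry of $G'$, and define $h^*$ by $2^{h^*}=\mg{\hat G'}$. By \eqref{eq:reduced}, the off-diagonal entries of $\hat G'$ and all entries of $\hat C$ shadow those of $G'$ and $C$. In particular $2^{h^*}\lesssim\tau\lesssim2^{h^*}$. Write $R$ and $\hat R$ for the resolvents of $G'$ and $\hat G'$.

\begin{lemma}\label{lem:scale}
One can find integers $h_0$ and $h_1=h_0+g$, with $h^*-2mg\leq h_0<h_1<h^*$, such that $\hat R(t^{h_0})$ and $\hat R(t^{h_1})$ have the same limit $P$. The matrix $P$ is stochastic and idempotent, and has rank less than $k$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:forest} to $\hat G'$. The function $h\mapsto\max_j(jh+\deg c_j)$ has at most $k-1$ breakpoints. So one of the $k$ disjoint intervals $[h^*-2ig,\,h^*-(2i-1)g]$, $1\leq i\leq k$, contains none. Call it $[h_0,h_1]$. A single index $j$ attains the maximum strictly throughout this interval. Since $0\leq(F_i)_{ab}\leq c_i$ for all $i$, both resolvents tend to $P=\lim F_j/c_j$.

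The second identity in \eqref{eq:res}, with $\lambda=t^{h_1}$ and $\mu=t^{h_0}$, gives $P^2=P$. The first gives $(\lim t^{-h^*}\hat G')P=0$. The left factor here is nonzero, so $P$ is singular.
\end{proof}

\subsection{The test vectors}

We carry out the following construction for each $h\in\{h_0,h_1\}$, and suppress $h$ in the notation. Let $\lambda:=2^h$, so that $2^{-2mg}\tau\lesssim\lambda\lesssim\tau$. Put
\[
w:=R(\lambda)^T\one,\qquad\hat w:=\hat R(t^h)^T\one,\qquad x:=V^Tw,\qquad\hat x:=V^T\hat w .
\]
By \eqref{eq:forest}, the entries of $\hat w$ and $\hat x$ shadow those of $w$ and $x$. By \eqref{eq:res},
\begin{equation}\label{eq:balance}
w^TG'=\lambda(w-\one)^T,\qquad\hat w^T\hat G'=t^h(\hat w-\one)^T .
\end{equation}
Hence $w_a\geq\lambda/(\lambda+k\tau)\gtrsim2^{-2mg}$. Also $w_a\leq k$ and $0<\hat w_a\leq k$. Round the entries of $w$ up to multiples of $2^{-K}$ to get $\tilde w$, and let $\tilde x:=V^T\tilde w\geq x$.

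Next we use $\hat w$ to rescale coordinates. Define
\[
W:=\diag(\hat w),\qquad M:=W\hat G'A'W,\qquad D(\xi):=V^TW\xi .
\]
Apply Gaussian elimination to $M$, always pivoting on an entry of largest magnitude. This gives matrices $Z$ and $B$, with columns $z_i$ and $l_i$, and scalars $s_i$, such that
\[
Mz_i=s_il_i,\qquad\det Z=\pm1,\qquad\det B=\pm1,\qquad\mg Z,\mg B\leq1 .
\]
It follows that $\mg{Z^{-1}}\leq1$ too.

For each $a\in\{1,\ldots,k\}$ let
\[
\omega^a:=\hat R(t^h)^T(\one_a+t^{-1}\one),\qquad\xi^a:=W^{-1}\omega^a .
\]
The entries of $\xi^a$ lie in $[t^{-1},2]$, and
\begin{equation}\label{eq:omega}
\lim\omega^a=P^T\one_a,\qquad(\omega^a)^T\hat G'=t^h(\omega^a-\one_a-t^{-1}\one)^T .
\end{equation}
Expand $\xi^a=\sum_i\gamma_iz_i$, so that $\mg{\gamma_i}\leq1$. Let $\mathcal I$ be the set of $i$ with $\deg\gamma_i\leq-3$. Put $\zeta:=\sum_{i\notin\mathcal I}\gamma_iz_i$ and $\kappa_i:=t^2|\gamma_i|$. Then
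\begin{equation}\label{eq:split}
\xi^a=\Bigl(1-\sum_{i\in\mathcal I}\kappa_i\Bigr)\zeta+\sum_{i\in\mathcal I}(\gamma_iz_i+\kappa_i\zeta).
\end{equation}
Every summand is nonnegative. Indeed, the entries of $\zeta$ are at least $t^{-1}/2$, so those of $\kappa_i\zeta$ are at least $t|\gamma_i|/2$, while $\sum_{i\in\mathcal I}\kappa_i$ has negative degree.

Compute conformal decompositions of the vectors $D(z_i)$, and of the images under $D$ of all summands in \eqref{eq:split}. Let $\mathcal P$ be the set of elementary vectors which occur, over all $a$ and both values of $h$. All the decomposed vectors lie in the range of $V^T$. So each $p\in\mathcal P$ is supported on $T$, and $\delta_e(p)=0$ whenever $\delta_e$ vanishes on that range.

The \textbf{test vectors} are the nonnegative vectors among
\begin{equation}\label{eq:tests}
V^T\one,\qquad\tilde x,\qquad\tilde x\pm2^jp\pm2^{j'}p',\qquad p+2^jp'.
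\end{equation}
Here $p,p'\in\mathcal P$, the integers $j,j'$ lie in $[-K,K]$, and $h\in\{h_0,h_1\}$. There are polynomially many test vectors, and each has encoding length polynomial in $n$. If one of them is a good reply, we return it.

\emph{For the rest of this section we assume that none is, so $Q\geq0$ on every test vector.} We will show that $P$ is then a reduction of $A'$.

\subsection{Consequences of the tests}

\begin{lemma}\label{lem:range}
We have $E(p)\lesssim\tau$ for all $p\in\mathcal P$. For both values of $h$ we have $Q(\tilde x)\lesssim\lambda$ and $\mg{\hat w^T\hat C\hat w}\lesssim\lambda$.
\end{lemma}

\begin{proof}
Since $Q(V^T\one)\geq0$, equation \eqref{eq:form} shows that the entries of $C$ are $\lesssim\tau$. Suppose $e=(i,j)$ contributes to $E(p)$. Then $i$ lies in some $T_a$ and the form \eqref{eq:gain} is not identically zero. So either $U_{jb}>0$ for some $b\neq a$, or $L_{jb}>0$ for some $b$. In both cases \eqref{eq:reduced} gives $y_e\lesssim\tau$. This proves the first claim.

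The entries of $G'A'-C$ are $\lesssim\tau$ in absolute value, so $|Q(\tilde x)-Q(x)|\lesssim2^{-K}\tau\lesssim\lambda$. By \eqref{eq:form} and \eqref{eq:balance},
\[
Q(x)=\lambda(w-\one)^TA'w-w^TCw .
\]
Therefore $Q(\tilde x)+w^TCw\lesssim\lambda$, and both terms are nonnegative. Finally, $\hat w^T\hat C\hat w$ shadows $w^TCw$.
\end{proof}

For a vector $d$ supported on $T$, define
\[
\Phi(d):=E(d)+\lambda\max_{i\in T}(d_i/x_i)^2,\qquad
\hat\Phi(d):=\hat E(d)+t^h\max_{i\in T}(d_i/\hat x_i)^2 .
\]
Both are homogeneous of degree two. For $p\in\mathcal P$, the element $\hat\Phi(p)$ shadows $\Phi(p)$. Each term $cp$ in a conformal decomposition of $d$ satisfies $\hat\Phi(cp)\leq\hat\Phi(d)$.

\begin{lemma}\label{lem:twosided}
For all $i$ and $j$,
\[
\mg{\hat S(D(z_i),D(z_j))}^2\lesssim\mg{\hat\Phi(D(z_i))}\,\mg{\hat\Phi(D(z_j))}.
\]
\end{lemma}

\begin{proof}
Let $p,p'\in\mathcal P$. By Lemma~\ref{lem:range} and the bounds on $w$, we have $1\lesssim\Phi(p)/\lambda\lesssim2^{4mg}$. So for large $g$ there is a power of two $\alpha\in[2^{-K},2^K]$ with
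\[
\lambda/16\leq\alpha^2\Phi(p)\leq\lambda/4 .
\]
Choose $\alpha'$ for $p'$ in the same way, and let $d=\alpha p\pm\alpha'p'$. Each entry of $d$ is at most the corresponding entry of $x$ in absolute value, so $\tilde x+d$ and $\tilde x-d$ are test vectors. Thus
\[
0\leq\tfrac12\bigl(Q(\tilde x+d)+Q(\tilde x-d)\bigr)=Q(\tilde x)+Q(d)\leq Q(\tilde x)+\lambda/2\pm\alpha\alpha'S(p,p').
\]
Using both signs we get $\alpha\alpha'|S(p,p')|\lesssim\lambda$, and so $S(p,p')^2\lesssim\Phi(p)\Phi(p')$.

Passing to shadows gives $\mg{\hat S(p,p')}^2\lesssim\mg{\hat\Phi(p)}\mg{\hat\Phi(p')}$. Now expand $\hat S(D(z_i),D(z_j))$ bilinearly over the two conformal decompositions.
\end{proof}

The function $\hat\Phi$ allows no cancellation between deviations. The next lemma shows that it is controlled by $M$ nevertheless. The reason is that the flows of the chain are nearly balanced at $\hat w$.

\begin{lemma}\label{lem:energy}
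For every $\xi\in\Qm(t)^k$ we have $\mg{\hat\Phi(D(\xi))}\lesssim\mg\xi\max(\mg{M\xi},\lambda\mg\xi)$.
\end{lemma}

\begin{proof}
Let $u=A'W\xi$, so $\mg u\leq\mg\xi$. Let $f_{ab}=\hat w_a\hat G'_{ab}\geq0$ for $a\neq b$. Then $(M\xi)_a=\sum_{b\neq a}f_{ab}(u_b-u_a)$. For $i\in T_a$ we have $D(\xi)_i=\xi_a\hat x_i$. So \eqref{eq:gain} and \eqref{eq:reduced} give
\[
\hat\Phi(D(\xi))\leq\|\xi\|_\infty\sum_{a\neq b}f_{ab}|u_b-u_a|+\|\xi\|_\infty^2\bigl(\hat w^T\hat C\hat w+t^h\bigr).
\]
Lemma~\ref{lem:range} takes care of the last term.

For the sum, fix a pair $a\neq b$ with $u_a\neq u_b$. Let $\theta=(u_a+u_b)/2$, and for every index $r$ put $\psi_r=|u_r-\theta|$ and $\chi_r=\sign(u_r-\theta)$. By convexity, $\psi_{r'}-\psi_r-\chi_r(u_{r'}-u_r)\geq0$ for all $r,r'$. For $(r,r')=(a,b)$ this expression equals $|u_b-u_a|$. Multiplying by $f_{rr'}$, summing, and using \eqref{eq:balance}, we get
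\[
f_{ab}|u_b-u_a|\leq\hat w^T\hat G'\psi-\chi^TM\xi=t^h(\hat w-\one)^T\psi-\chi^TM\xi .
\]
The right side has magnitude at most $\max(\lambda\mg\xi,\mg{M\xi})$.
\end{proof}

We can now prove the central estimate. The vector $\xi^a$ is almost in the left kernel of $M$. We show that it is also close to the right kernel, at every scale simultaneously.

\begin{lemma}\label{lem:pieces}
For each $a$ and both values of $h$, the vector $V^T\omega^a$ is a sum of terms $cp$, with $c>0$, $p\in\mathcal P$, $p\geq0$, and $\mg{\hat\Phi(cp)}\lesssim\lambda$.
\end{lemma}

\begin{proof}
Put $\sigma_i=\max(\mg{s_i},\lambda)$ and $O=Z^TB$, so that $O_{ij}=z_i^Tl_j$. Then $\mg O\leq1$ and $\det O=\pm1$.

Lemma~\ref{lem:energy} gives $\mg{\hat\Phi(D(z_i))}\lesssim\sigma_i$. By \eqref{eq:form}, $\hat S(D(z_i),D(z_j))$ differs from $z_i^TMz_j+z_j^TMz_i$ by a term of magnitude at most $\mg{W\hat CW}$. This is $\lesssim\lambda$ by Lemma~\ref{lem:range}, since $W\hat CW$ has nonnegative entries with sum $\hat w^T\hat C\hat w$. So Lemma~\ref{lem:twosided} yields
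\[
\mg{s_jO_{ij}+s_iO_{ji}}\lesssim\sqrt{\sigma_i\sigma_j}.
\]
If $\sigma_i<\sigma_j$, then $\mg{s_j}=\sigma_j$ and $\mg{s_iO_{ji}}\leq\sigma_i\leq\sqrt{\sigma_i\sigma_j}$. Therefore
\begin{equation}\label{eq:graded}
\mg{O_{ij}}\lesssim\sqrt{\sigma_i/\sigma_j}.
\end{equation}
If $\sigma_i\geq\sigma_j$, then \eqref{eq:graded} holds because $\mg O\leq1$.

Up to sign, $(O^{-1})_{ji}$ is the minor of $O$ omitting row $i$ and column $j$. Apply \eqref{eq:graded} to the $k-1$ factors in each term of this minor. All the $\sigma$'s except two cancel, leaving
\begin{equation}\label{eq:inverse}
\mg{(O^{-1})_{ji}}\lesssim\sqrt{\sigma_j/\sigma_i}.
\end{equation}

Let $\eta_j=(\xi^a)^Tl_j=\sum_i\gamma_iO_{ij}$, so $\mg{\eta_j}\leq1$. By \eqref{eq:omega}, the element
\[
s_j\eta_j=(\xi^a)^TMz_j=(\omega^a)^T\hat G'A'Wz_j
\]
has magnitude at most $\lambda$. Hence $\mg{\eta_j}\leq\lambda/\sigma_j\leq\sqrt{\lambda/\sigma_j}$. Since $\gamma_i=\sum_j\eta_j(O^{-1})_{ji}$, the bound \eqref{eq:inverse} gives
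\begin{equation}\label{eq:gamma}
\mg{\gamma_i}^2\sigma_i\lesssim\lambda\qquad\text{for all }i.
\end{equation}

Now consider the summands of \eqref{eq:split}. For $i\notin\mathcal I$ we have $\mg{\gamma_i}\geq1/4$, so $\sigma_i\lesssim\lambda$ by \eqref{eq:gamma}. Thus $\mg\zeta\leq1$ and $\mg{M\zeta}\lesssim\lambda$. For $i\in\mathcal I$, the vector $\xi=\gamma_iz_i+\kappa_i\zeta$ then has $\mg\xi\lesssim\mg{\gamma_i}$ and $\mg{M\xi}\lesssim\mg{\gamma_i}\sigma_i$. By Lemma~\ref{lem:energy} and \eqref{eq:gamma}, every summand $\xi$ of \eqref{eq:split} satisfies $\mg{\hat\Phi(D(\xi))}\lesssim\lambda$.

The vectors $D(\xi)$ are nonnegative and add up to $V^T\omega^a$. Their conformal decompositions give the required terms.
\end{proof}

\subsection{The candidate is a reduction}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Write $\lambda_0=2^{h_0}$ and $\lambda_1=2^{h_1}$. For $p\in\mathcal P$ put $\Psi(p)=E(p)+\lambda_0$ and $\hat\Psi(p)=\hat E(p)+t^{h_0}$. By Lemma~\ref{lem:range}, $\lambda_0\leq\Psi(p)\lesssim2^{2mg}\lambda_0$.

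Let $p,p'\in\mathcal P$ be nonnegative. For large $g$ there is a $j\in[-K,K]$ with $2^j$ within a factor of two of $\sqrt{\Psi(p)/\Psi(p')}$. The test $Q(p+2^jp')\geq0$ gives
\[
S(p,p')\geq-2^{-j}E(p)-2^jE(p')\geq-3\sqrt{\Psi(p)\Psi(p')}.
\]
Passing to shadows,
\begin{equation}\label{eq:onesided}
\hat S(p,p')\geq0\qquad\text{or}\qquad\mg{\hat S(p,p')}^2\lesssim\mg{\hat\Psi(p)}\mg{\hat\Psi(p')}.
\end{equation}

Fix indices $a$ and $b$. Let $\omega$ be $\omega^a$ for $h=h_1$, and let $\omega'$ be $\omega^b$ for $h=h_0$. Decompose $V^T\omega$ into terms $cp$ and $V^T\omega'$ into terms $c'p'$ by Lemma~\ref{lem:pieces}. Elementary vectors are nonzero and integral, and $\hat x_i\leq k$, so $\hat\Psi\leq k^2\hat\Phi$ on $\mathcal P$ for both values of $h$. Therefore
\[
\mg c^2\mg{\hat\Psi(p)}\lesssim\lambda_1,\qquad\mg{c'}^2\mg{\hat\Psi(p')}\lesssim\lambda_0 .
\]
By \eqref{eq:onesided}, each negative term in $\hat S(V^T\omega,V^T\omega')=\sum cc'\hat S(p,p')$ has magnitude $\lesssim\sqrt{\lambda_0\lambda_1}=2^{-g/2}\lambda_1$. For large $g$ this magnitude is less than $\lambda_1$, so
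\[
t^{-h_1}\hat S(V^T\omega,V^T\omega')\geq-o(1).
\]
On the other hand, \eqref{eq:form}, the inequality $\hat C\geq0$, and \eqref{eq:omega} give
\[
t^{-h_1}\hat S(V^T\omega,V^T\omega')\leq t^{-h_1}\bigl(\omega^T\hat G'A'\omega'+(\omega')^T\hat G'A'\omega\bigr)=\bigl[(P-I)A'P^T\bigr]_{ab}+o(1).
\]
The bracketed entry does not depend on $t$, so it is nonnegative. Hence $P$ is a reduction of $A'$.

By Lemmas~\ref{lem:compose} and~\ref{lem:scale}, $UPV$ is a reduction of $A$ of rank less than $k$. With $H=t^{-h_0}\hat G$ we have
\[
UPV=\lim U(I-VHU)^{-1}V=\lim(I-\Pi H)^{-1}\Pi,
\]
which is the form required in (ii).

All exponents of $t$ are polynomially bounded in $n$ and the size of $y$. The construction consists of Gaussian eliminations, conformal decompositions, and evaluations of $Q$, polynomially many of each. So it runs in polynomial time.
\end{proof}

\section{Computing exchangeable equilibria}\label{sec:alg}

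\begin{theorem}\label{thm:oracle}
Given $A$ and a rational $y\geq0$, one can compute in polynomial time a mixed strategy which is a good reply to $y$ and whose encoding length is bounded by a polynomial in $n$ alone.
\end{theorem}

\begin{proof}
Compute $\hat y$ once, start from $\Pi=I$, and apply Proposition~\ref{prop:round} repeatedly. Lemma~\ref{lem:size} shows that its hypothesis holds in every round, with the same bound on the denominator. The rank falls in each round, so within $m$ rounds we obtain a good reply. Normalize it to sum to one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Theorem~6.4.1 of \cite{gls}. It gives a deterministic algorithm which decides whether a polyhedron is empty, given only its dimension, a bound $\varphi$ on the encoding length of each inequality in some description of it, and a strong separation oracle. The algorithm runs in oracle-polynomial time in the dimension and $\varphi$.

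Let $\mathcal X$ be the finite set of mixed strategies obeying the size bound of Theorem~\ref{thm:oracle}, and consider the polyhedron
\[
\Bigl\{y\geq0\ \Big|\ \sum_{e=(i,j)}y_e\,x_i\,\delta_e(x)\geq1\text{ for all }x\in\mathcal X\Bigr\}.
\]
We may take $\varphi=\poly(n)$. Theorem~\ref{thm:oracle} finds a violated inequality at every rational $y\geq0$, and at any other $y$ a sign constraint is violated. So the algorithm reports that the polyhedron is empty, after seeing polynomially many strategies $x^l\in\mathcal X$.

The same run is valid for the polyhedron defined by $y\geq0$ and the inequalities of these $x^l$ alone, because the same $\varphi$ applies. That polyhedron is therefore empty as well. By Farkas' Lemma there is a probability vector $\mu$ satisfying \eqref{eq:xe}, and we find a rational one by linear programming. The matrices $x^l(x^l)^T$ lie in an affine space of dimension $m(m+1)/2-1$, so Carath\'eodory's construction reduces the number of terms to at most $m(m+1)/2$.
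\end{proof}

No step above uses Nash's Theorem or a fixed point theorem. This answers the question raised after Theorem~3.4 of \cite{sop:xe1}.

The result extends to some games with more players. In a polymatrix game, each player's payoff is a sum of bimatrix payoffs, one for each opponent. Given a group of symmetries of the game, an exchangeable equilibrium is a correlated equilibrium which is a mixture of invariant product distributions \cite{spo:nash}. We assume the group is specified by generators permuting the pure strategies.

\begin{corollary}
For polymatrix games with rational payoffs whose given symmetry group has a bounded number of orbits on the players, an exact rational exchangeable equilibrium can be computed in polynomial time.
\end{corollary}

\begin{proof}
For each orbit $p$ of players, let $\mathcal O_p$ be the set of orbits of their pure strategies. An invariant product distribution is a tuple of distributions $x^p$ on the sets $\mathcal O_p$. The expected payoff of a strategy in the orbit $a\in\mathcal O_p$ has the form $u^p_a=\sum_q(A^{pq}x^q)_a$, for rational matrices $A^{pq}$. A mixture of such tuples is a correlated equilibrium if $x^p_a(u^p_b-u^p_a)$ has nonpositive mean for all $p$ and all $a,b\in\mathcal O_p$.

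Apply Theorem~\ref{thm:main} to the game with strategy set $\prod_p\mathcal O_p$ and payoffs $A_{\alpha\beta}=\sum_{p,q}A^{pq}_{\alpha_p\beta_q}$. Replace each mixed strategy in the output by its tuple of marginals. Summing \eqref{eq:xe} over the deviations which change coordinate $p$ from $a$ to $b$, and change nothing else, gives the required inequality.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

Finding an exact exchangeable equilibrium of a symmetric bimatrix game is a polynomial-time problem. Several natural strengthenings of Theorem~\ref{thm:main} are false or would have major consequences.
\begin{itemize}
\item The theorem fails for general symmetric games with three players, since such a game with integer payoffs may have no rational exchangeable equilibrium \cite{spo:eah}.
\item Requiring $r=1$ asks for a symmetric Nash equilibrium, which is PPAD-hard to find.
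\item Maximizing a linear function over the exchangeable equilibria is NP-hard. For $A=0$ it amounts to maximizing a quadratic form on the simplex, which includes computing clique numbers \cite{ms}.
\item A strongly polynomial algorithm would solve zero-sum games in strongly polynomial time. If $A=-A^T$, summing \eqref{eq:xe} over $i$ shows that the marginal of any exchangeable equilibrium is an optimal strategy.
\end{itemize}

Our algorithm relies on both lattice reduction and the ellipsoid method, and we make no claim that it is practical. It would be interesting to find a simpler one. We also leave open the exact computation of the higher order exchangeable equilibria of \cite{spo:nash}.

\end{document}
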